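\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the existence of attractors for a fish-bone model\\
of suspension bridges with rigid hangers and flow effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the fish-bone model of Falocchi and Webster, in which the
vertical and torsional motions of a bridge deck are coupled by two cables and
by the wind. We give a short proof of their main theorem: the dynamics have a
smooth, finite dimensional global attractor and a generalized fractal
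exponential attractor. One linear multiplier estimate is used twice. Combined
with the potential energy, it gives an absorbing ball. Combined with the second
difference of the potential energy about the midpoint of two trajectories, it
gives quasi-stability, with no decomposition of the nonlinear terms. The proof
works under an explicit condition on the parameters. This condition contains
the original range of warping stiffnesses, provided that the threshold defining
that range may depend on the width of the deck. An example shows that this
dependence is necessary, and that the constant in our condition is optimal.
\end{abstract}

\section{Introduction}
This paper concerns the long-time behavior of a suspension bridge in a flow.
The deck is a \emph{fish-bone} in the sense of \cite{BG}: a beam carrying rigid
cross sections which are free to rotate. Falocchi and Webster \cite{FW} added
two movable cables with rigid hangers, a stretching term of Woinowsky-Krieger
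type and a piston-theoretic load, and constructed attractors for the resulting
non-gradient system. Their program follows the work on non-conservative plates
in \cite{BGLW,HLW} and rests on the quasi-stability theory of Chueshov and
Lasiecka \cite{CLmem,CL}.

The proof in \cite{FW} is the only one known to us. It first builds an
absorbing ball from a Lyapunov function. It then estimates the difference of
two trajectories by combining an observability inequality, a bound for the
stretching term from \cite{HLW}, a long decomposition of the cable force and an
iteration in time. Our aim is to replace these steps by a single short
argument. We use no lemma of \cite{FW}. The only result on attractors that we
quote is the general theorem on quasi-stable systems which is also quoted
there.

\subsection{The model}
Let $I=(0,\pi)$. The vertical displacement $w$ and the torsional angle $\theta$
solve
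\begin{equation}\label{model}
\begin{cases}
w_{tt}+\mu w_t+w_{xxxx}+\big(P-S\int_Iw_x^2\big)w_{xx}+[f(w,\theta)]_x
   =g-\beta\Upsilon\theta_t-\eta\theta,\\[1mm]
\frac{\ell^2}{3}\theta_{tt}+\zeta\theta_t+\epsilon\theta_{xxxx}
   -\kappa\theta_{xx}+[\overline f(w,\theta)]_x=0,\\[1mm]
w=w_{xx}=\theta=\theta_{xx}=0\quad\text{at }x=0,\pi.
\end{cases}
\end{equation}
Here $2\ell$ is the width of the deck, $\mu,\zeta$ are damping coefficients,
$\epsilon,\kappa$ are the warping and torsional stiffnesses, $P,S$ measure
prestress and stretching, and $\beta,\Upsilon,\eta$ describe the flow. As in
\cite{FW}, we assume throughout that
\[
g\in L^2(I),\qquad \mu,\zeta,\epsilon,\ell,\beta,S>0,\qquad P,\kappa\ge0,\qquad
\Upsilon\in[-\ell,\ell],\qquad\eta\in\R .
\]
Section \ref{prelim} defines the cable forces $f,\overline f$ and fixes the
setting. The results are stated in Section \ref{results}, and the main theorem
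is proved in Section \ref{proofs}. Appendix \ref{app1} recalls the abstract
theory. Appendix \ref{app2} contains the example, on which the main theorem
does not depend.

\section{Preliminaries}\label{prelim}
\subsection{Function spaces}
For scalar or vector functions and $j=0,1,2$, put
$(u,v)_j=\int_I\partial_x^ju\cdot\partial_x^jv$ and $\|u\|_j^2=(u,u)_j$. Let
\[
H=L^2(I)^2,\qquad X=(H^2\cap H^1_0)(I)^2,\qquad Y=X\times H,\qquad
\widetilde Y=H\times X',
\]
with $\|(u,v)\|_Y^2=\|u\|_2^2+\|v\|_0^2$. For $z\in X$ we have
$\|z\|_0\le\|z\|_1\le\|z\|_2$ and
\begin{equation}\label{interp}
\|z\|_{C^1}\le C\|z\|_1^{1/2}\|z\|_2^{1/2}\le C\|z\|_0^{1/4}\|z\|_2^{3/4}.
\end{equation}
The positive constants $C$ and $\gamma$ may depend on $g$ and on the
parameters, and may change from line to line.

\subsection{The cable nonlinearity}
Fix $a,s_0>0$ and $b,c\ge0$. At rest, each cable has the shape
$s(x)=\frac a2x(\pi-x)+s_0$. Put $\xi_0=\sqrt{1+s_x^2}$ and
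$A(q)=q/\sqrt{1+q^2}$. A cable displaced by $v$ has slope $q=v_x+s_x$, length
$\mathcal L(v)=\int_I\sqrt{1+q^2}$ and tension
\[
\tau(v)=b\big(\mathcal L(v)-\mathcal L_0\big)+c\,\xi_0,\qquad
\text{where }\mathcal L_0=\mathcal L(0).
\]
Its force and energy are
\[
h(v)=-\tau(v)A(q),\qquad
\Pi(v)=\frac b2\big(\mathcal L(v)-\mathcal L_0\big)^2
 +c\int_I\xi_0\big(\sqrt{1+q^2}-\xi_0\big).
\]
With $v_\pm=w\pm\ell\theta$, the terms in \eqref{model} are
$f=h(v_+)+h(v_-)$ and $\overline f=\ell\,[h(v_+)-h(v_-)]$.

\subsection{Vector form and well-posedness}
We normalize the inertia. With $m=\ell^2/3$, set
\[
u=(w,\vartheta)=(w,\sqrt m\,\theta),\qquad
(\zeta_*,\epsilon_*,\kappa_*)=\frac{(\zeta,\epsilon,\kappa)}{m},\qquad
(\sigma,\eta_*)=\frac{(\beta\Upsilon,\eta)}{\sqrt m}.
\]
Then $v_\pm=p_\pm\cdot u$ with $p_\pm=(1,\pm\sqrt3)$, and \eqref{model} becomes
\begin{equation}\label{eq}
\Lambda u+F(u)=(g,0),\qquad
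\Lambda u:=u_{tt}+Du_t+Ku_{xxxx}+(\eta_*\vartheta,0),
\end{equation}
where
\[
D=\begin{pmatrix}\mu&\sigma\\0&\zeta_*\end{pmatrix},\quad
K=\begin{pmatrix}1&0\\0&\epsilon_*\end{pmatrix},\quad
F(u)=\big((P-S\|w\|_1^2)w_{xx},\,-\kappa_*\vartheta_{xx}\big)
 +\sum_\pm[h(v_\pm)]_x\,p_\pm .
\]
The potential of $F$ is
\[
\Phi(u)=\frac S4\|w\|_1^4-\frac P2\|w\|_1^2+\frac{\kappa_*}2\|\vartheta\|_1^2
 +\Pi(v_+)+\Pi(v_-).
\]
A \emph{weak solution} is a function $u\in C(X)\cap C^1(H)\cap C^2(X')$ of time
that satisfies \eqref{eq} in $X'$, where $Ku_{xxxx}$ denotes the functional
$(Ku,\cdot)_2$. Up to the rescaling, which affects none of the statements
below, this is the notion of solution in \cite{FW}, and $Y,\widetilde Y$ are
the spaces used there.

\begin{theorem}\label{wp}
Every $y\in Y$ is the initial state of a unique global weak solution, and
$S_ty=(u(t),u_t(t))$ defines a dynamical system on $Y$. On bounded subsets of
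$Y$, the maps $S_t$ are bounded and Lipschitz, uniformly for $t$ in bounded
intervals.
\end{theorem}

\section{Results and discussion}\label{results}
\subsection{Main results and their context}
Our hypothesis is
\begin{equation}\label{H}
\beta^2\Upsilon^2\,\min\Big\{1,\frac{3\epsilon}{\ell^2}\Big\}<4\mu\zeta,
\qquad\text{that is,}\qquad \sigma^2\min\{1,\epsilon_*\}<4\mu\zeta_* .
\tag{H}
\end{equation}
Since $|\Upsilon|\le\ell$, it holds in particular for
\begin{equation}\label{range}
0<\epsilon<\frac{\ell^2\,\overline\nu^{\,2}}{3\beta^2},\qquad\text{with}\quad
\overline\nu=\frac{2\sqrt{\mu\zeta}}{\ell}.
\end{equation}

\begin{proposition}\label{absorb}
Under \eqref{H}, the system $(S_t,Y)$ has a closed, bounded, forward invariant
absorbing set $\mathcal B$.
\end{proposition}

\begin{theorem}\label{main}
Under \eqref{H}, the system $(S_t,Y)$ has a compact global attractor
$\mathcal A$. Moreover:
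\begin{itemize}
\item $\mathcal A$ is a bounded subset of $(H^4\cap H^1_0)(I)^2\times X$;
\item the fractal dimension of $\mathcal A$ in $Y$ is finite;
\item there is a generalized fractal exponential attractor
$\mathcal A_{\exp}\subset Y$ whose fractal dimension in $\widetilde Y$ is
finite.
\end{itemize}
\end{theorem}

These are the conclusions of \cite[Proposition 3.1 and Theorem 3.3]{FW}, where
the hypothesis is $0<\epsilon<\ell^2\overline\nu^{\,2}/(3\beta^2)$ for some
threshold $\overline\nu>0$. Thus \eqref{range} gives those results with an
explicit threshold. The next statement shows that the constant $4$ in
\eqref{H} cannot be increased.

\begin{proposition}\label{sharp}
Suppose that $\beta^2\Upsilon^2>4\mu\zeta$, $\epsilon=\ell^2/3$ and
$\kappa=c=0$. Then there are $a,b,S>0$, $P\ge0$ and $g\in L^2(I)$ for which
$(S_t,Y)$ has no bounded absorbing set, and hence no global attractor.
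\end{proposition}

\begin{remark}[The threshold must depend on $\ell$]\label{rem}\rm
In \cite{FW} the threshold is written $\overline\nu(\mu,\zeta)$. If this is
read as independence of $\ell$, the statement is false. Indeed, given
$\mu,\zeta$ and any $\overline\nu>0$, take
\[
0<\beta<\min\{\overline\nu,\mu\},\qquad
\Upsilon=\ell>2\sqrt{\mu\zeta}/\beta,\qquad \epsilon=\ell^2/3.
\]
Then $\epsilon<\ell^2\overline\nu^{\,2}/(3\beta^2)$, and yet Proposition
\ref{sharp} applies. The dependence on $\ell$ is lost in the proof of
\cite[Lemma 5.6]{FW}, where $(\theta_{tt},\theta)_0$ is evaluated as if
$\ell^2/3=1$. Restoring this factor changes the threshold
$\min\{\mu,\zeta/2\}$ of that proof into $\min\{\mu,3\zeta/(2\ell^2)\}$, which
is smaller than the one in \eqref{range}.
\end{remark}

\subsection{Main ideas and their sources}
\begin{itemize}
\item The flow term $\sigma\vartheta_t$ has the same order as the damping. We
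deal with it once, in a linear estimate (Lemma \ref{linear}). The quadratic
form used there is a reweighting of the quadratic part of the Lyapunov function
of \cite{FW}, to which its cross terms are due. We apply it to differences of
trajectories as well, and this replaces the observability inequality and the
iteration.

\item As in \cite{BGLW,FW,HLW}, the quartic energy controls the lower order
terms. Here every such term is $O(E^{3/4})$, where $E$ is the size of the
energy, so no small parameters have to be balanced against one another.

\item The critical term for two solutions is $(F(u^+)-F(u^-),u^+_t-u^-_t)_0$.
The idea of writing it as a time derivative plus a term quadratic in $u^+-u^-$
goes back to Chueshov and Lasiecka \cite{CLmem,CL}, and it is carried out term
by term in \cite{FW,HLW}. We obtain such a formula by applying the chain rule
to $\Phi$ along $u^+$, $u^-$ and their midpoint; see \eqref{midpoint}. This is
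a symmetric variant of the relative energy of Dafermos and DiPerna
\cite{Daf,DiP}. It covers the cables and the stretching together, and it is
valid directly for weak solutions.
\end{itemize}

\section{Proofs of the main results}\label{proofs}
\subsection{Two lemmas}
\begin{lemma}\label{nonlinear}
The map $F:X\to H$ is $C^2$. For $\|u\|_2\le R$ and $z\in X$,
\begin{equation}\label{DF}
\|F'(u)z\|_0\le C_R\|z\|_2,\qquad
\|F''(u)[z,z]\|_0\le C_R\|z\|_2\|z\|_{C^1}.
\end{equation}
For every $u\in C(X)\cap C^1(H)$, whether or not it is a solution,
\begin{equation}\label{chain}
\frac d{dt}\Phi(u)=(F(u),u_t)_0 .
\end{equation}
Finally, for $u\in X$ and $v\in H^1_0(I)$,
\begin{gather}
\tfrac S8\|w\|_1^4-C\le\Phi(u)\le C\big(1+\|u\|_1^2+\|w\|_1^4\big),\label{Phi}\\
\|h(v)\|_0\le C(1+\|v\|_1),\qquad (h(v),v_x)_0\le C(1+\|v\|_1).\label{h}
\end{gather}
\end{lemma}

\begin{proof}
Since $[h(v)]_x=-\tau(v)A'(q)(v_{xx}-a)-c\,\xi_0'A(q)$, the force is affine in
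$u_{xx}$:
\begin{equation}\label{MN}
F(u)=M(u)u_{xx}+N(u),\qquad
M(u)=\diag\big(P-S\|w\|_1^2,-\kappa_*\big)
 -\sum_\pm\tau(v_\pm)A'(q_\pm)\,p_\pm p_\pm^T .
\end{equation}
The entries of $M$ and $N$ are built from $u_x$ and fixed continuous functions
by sums, products, integration over $I$ and composition with smooth functions
on $\R$. They are therefore smooth maps $C^1(\overline I)^2\to C(\overline I)$,
with all derivatives bounded on bounded sets. Now \eqref{DF} follows from
\begin{align*}
F'(u)z&=M'(u)[z]\,u_{xx}+M(u)z_{xx}+N'(u)[z],\\
F''(u)[z,z]&=M''(u)[z,z]\,u_{xx}+2M'(u)[z]\,z_{xx}+N''(u)[z,z].
\end{align*}

Differentiating under the integral gives
$\Pi'(v)\varphi=-(h(v),\varphi_x)_0=([h(v)]_x,\varphi)_0$, and so
$\Phi'(u)z=(F(u),z)_0$. Hence, with $d=u(t+\delta)-u(t)$,
\[
\Phi(u(t+\delta))-\Phi(u(t))=\int_0^1\big(F(u(t)+\lambda d),d\big)_0\,d\lambda .
\]
Dividing by $\delta$ and letting $\delta\to0$ proves \eqref{chain}.

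We have $0\le\mathcal L(v)\le C(1+\|v\|_1)$. This gives
$-C\le\Pi(v)\le C(1+\|v\|_1^2)$, and thus \eqref{Phi}. It also gives
$-b\mathcal L_0\le\tau(v)\le C(1+\|v\|_1)$. As $|A|\le1$ and
$0\le A(q)q\le|q|$, we obtain the first bound in \eqref{h} and
\[
(h(v),v_x)_0=-\int_I\tau A(q)q+\int_I\tau A(q)s_x
\le b\mathcal L_0\int_I|q|+C(1+\|v\|_1),
\]
which implies the second.
\end{proof}

We also need the following standard facts, which are obtained by expansion in
sine series. The equation $z_{tt}+Kz_{xxxx}=0$ generates a strongly continuous
group on $Y$. For $r\in C(H)$ and data in $Y$, Duhamel's formula gives the
unique weak solution of $z_{tt}+Kz_{xxxx}=r$, and
\begin{equation}\label{energy}
\frac12\frac d{dt}\big[\|z_t\|_0^2+(Kz,z)_2\big]=(r,z_t)_0 .
\end{equation}

\begin{lemma}\label{linear}
Assume \eqref{H}. There are a matrix
$B=\left(\begin{smallmatrix}\nu_1&0\\\nu_0&\nu_2\end{smallmatrix}\right)$ with
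$\nu_1,\nu_2>0$, a bounded quadratic form $Q$ on $Y$ and $\alpha>0$ with the
following properties, where $z=(W,\Theta)$ and $Z=(z,z_t)$. For all $Z\in Y$,
\begin{equation}\label{Q1}
Q(Z)\ge\alpha\|Z\|_Y^2-C\|W\|_0^2 .
\end{equation}
For every weak solution of $\Lambda z=r$ with $r\in C(H)$,
\begin{equation}\label{Q2}
\frac d{dt}Q(Z)\le-\alpha\|Z\|_Y^2+C\|W\|_0^2+(r,z_t+Bz)_0 .
\end{equation}
\end{lemma}

\begin{proof}
A triangular $2\times2$ matrix with diagonal entries $d_1,d_2>0$ and
off-diagonal entry $d$ has a positive definite quadratic form exactly when
$d^2<4d_1d_2$. So \eqref{H} says that this is true of $D$ or of $KD^T$. Take
$B=\nu\,\mathrm{Id}$ in the first case and $B=D^T-\nu\,\mathrm{Id}$ in the
second. For small $\nu>0$, the forms of both $D-B$ and $KB$ are positive
definite. In particular $\nu_1>0$ and $0<\nu_2<\zeta_*$. Define
\[
Q(Z)=\tfrac12\|z_t\|_0^2+\tfrac12(Kz,z)_2+(z_t,Bz)_0
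 +\tfrac12\zeta_*\nu_2\|\Theta\|_0^2+\eta_*(\Theta,W)_0 .
\]
Write $\simeq$ for equality up to terms bounded by $C\|Z\|_Y\|W\|_0$. Then
$(z_t,Bz)_0+\eta_*(\Theta,W)_0\simeq\nu_2(\Theta_t,\Theta)_0$, and
\[
\nu_2|(\Theta_t,\Theta)_0|\le\frac{\nu_2}{2\zeta_*}\|\Theta_t\|_0^2
 +\frac{\zeta_*\nu_2}2\|\Theta\|_0^2 .
\]
Since $\nu_2<\zeta_*$, Young's inequality gives \eqref{Q1}.

Next, test the equation with $Bz\in C(X)\cap C^1(H)$ and add the energy
identity from \eqref{energy}:
\begin{multline*}
\frac d{dt}\Big[\tfrac12\|z_t\|_0^2+\tfrac12(Kz,z)_2+(z_t,Bz)_0\Big]
 +(Dz_t,Bz)_0+\eta_*(\Theta,W_t+\nu_1W)_0\\
=-((D-B)z_t,z_t)_0-(KBz,z)_2+(r,z_t+Bz)_0 .
\end{multline*}
Here $(Dz_t,Bz)_0\simeq\frac d{dt}\frac12\zeta_*\nu_2\|\Theta\|_0^2$ and
$(\Theta,W_t+\nu_1W)_0\simeq\frac d{dt}(\Theta,W)_0$. So the left side is
$\simeq\frac d{dt}Q(Z)$, and \eqref{Q2} follows from the choice of $B$ and
Young's inequality.
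\end{proof}

\subsection{Proof of Theorem \ref{wp}}
Write \eqref{eq} as $u_{tt}+Ku_{xxxx}=(g-\eta_*\vartheta,0)-Du_t-F(u)$. By
\eqref{DF}, the right side is a map $Y\to H$ which is Lipschitz on bounded
sets. The contraction principle, applied to Duhamel's formula, gives a unique
weak solution, which continues as long as it stays bounded in $Y$. By
\eqref{chain} and \eqref{energy},
\[
\frac d{dt}\Big[\tfrac12\|u_t\|_0^2+\tfrac12(Ku,u)_2+\Phi(u)\Big]
\le C\big(1+\|(u,u_t)\|_Y^2\big).
\]
Together with \eqref{Phi} and Gronwall's lemma, this bounds the solution on
bounded time intervals, uniformly for bounded data. Duhamel's formula and
Gronwall's lemma then give the Lipschitz dependence.\qed

\subsection{The absorbing ball: proof of Proposition \ref{absorb}}
For a trajectory $y=(u,u_t)$, put
\[
V=Q(y)+\Phi(u),\qquad E=1+\|y\|_Y^2+\|w\|_1^4 .
\]
Note that $\|y\|_Y\le E^{1/2}$ and $\|w\|_0\le\|w\|_1\le E^{1/4}$. Apply
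\eqref{Q2} with $z=u$ and $r=(g,0)-F(u)$, and use \eqref{chain}:
\[
V'\le-\alpha\|y\|_Y^2-(F(u),Bu)_0+CE^{1/2}.
\]
We have $p_\pm\cdot Bu=\nu_2v_\pm+k_\pm w$ with
$k_\pm=\nu_1-\nu_2\pm\sqrt3\,\nu_0$. Hence, by \eqref{h},
\begin{align*}
(F(u),Bu)_0&=\nu_1\big(S\|w\|_1^2-P\big)\|w\|_1^2
 +\kappa_*(\vartheta,\nu_2\vartheta+\nu_0w)_1
 -\sum_\pm\big(h(v_\pm),(\nu_2v_\pm+k_\pm w)_x\big)_0\\
&\ge\nu_1S\|w\|_1^4-C(1+\|u\|_1)(1+\|w\|_1)
 \;\ge\;\nu_1S\|w\|_1^4-CE^{3/4}.
\end{align*}
These inequalities, \eqref{Phi} and \eqref{Q1} give, after Young's inequality,
\[
V'\le-\gamma E+C,\qquad \gamma E-C\le V\le CE .
\]
Therefore $V'+\gamma_0V\le C_0$ for some $\gamma_0,C_0>0$. The set
$\mathcal B=\{V\le1+C_0/\gamma_0\}$ is closed, bounded, forward invariant and
absorbing.\qed

\subsection{Quasi-stability and attractors: proof of Theorem \ref{main}}
\textit{$\bullet$ Quasi-stability.} Let $y^\pm=(u^\pm,u^\pm_t)$ be two
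trajectories in a bounded forward invariant set; the constants may now depend
on this set. Write $u^\pm=\overline u\pm z$ and $Z=(z,z_t)$. Then
\[
\Lambda z=r:=-\tfrac12\big[F(\overline u+z)-F(\overline u-z)\big].
\]
Consider the second differences
\begin{align*}
J&:=\tfrac12\big[\Phi(\overline u+z)+\Phi(\overline u-z)\big]-\Phi(\overline u)
 =\tfrac12\int_{-1}^1(1-|\lambda|)\big(F'(\overline u+\lambda z)z,z\big)_0
 \,d\lambda,\\
G&:=\tfrac12\big[F(\overline u+z)+F(\overline u-z)\big]-F(\overline u)
 =\tfrac12\int_{-1}^1(1-|\lambda|)\,F''(\overline u+\lambda z)[z,z]\,d\lambda .
\end{align*}
The chain rule \eqref{chain}, applied to $\overline u+z$, $\overline u-z$ and
$\overline u$, gives
\begin{equation}\label{midpoint}
J'=(G,\overline u_t)_0-(r,z_t)_0 .
\end{equation}
When we add this to \eqref{Q2}, the critical term $(r,z_t)_0$ cancels:
\[
(Q+J)'\le-\alpha\|Z\|_Y^2+C\|z\|_0^2+(r,Bz)_0+(G,\overline u_t)_0 .
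\]
The remaining terms are of lower order. Indeed, $\|\overline u_t\|_0\le C$, so
\eqref{DF}, \eqref{interp} and Young's inequality yield
\[
|J|+|(r,Bz)_0|+|(G,\overline u_t)_0|\le C\|z\|_2\|z\|_{C^1}
\le\tfrac\alpha2\|z\|_2^2+C\|z\|_0^2 .
\]
With \eqref{Q1}, it follows that
\[
\tfrac\alpha2\|Z\|_Y^2-C\|z\|_0^2\le Q+J\le C\|Z\|_Y^2,\qquad
(Q+J)'+\gamma(Q+J)\le C\|z\|_0^2 .
\]
Integrating, we find that for all $t\ge0$
\begin{equation}\label{qs}
\|y^+(t)-y^-(t)\|_Y^2\le Ce^{-\gamma t}\|y^+(0)-y^-(0)\|_Y^2
 +C\sup_{[0,t]}\|u^+-u^-\|_0^2 .
\end{equation}

\textit{$\bullet$ The attractors.} Along trajectories in $\mathcal B$, equation
\eqref{eq} gives $\|u_t\|_0+\|u_{tt}\|_{X'}\le C$. These trajectories are thus
uniformly Lipschitz in time with values in $\widetilde Y$. By this, Theorem
\ref{wp}, Proposition \ref{absorb} and \eqref{qs}, Theorem \ref{abstract}
applies. It provides $\mathcal A$ and $\mathcal A_{\exp}$, and the finiteness
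of their dimensions.

\smallskip
\textit{$\bullet$ Smoothness.} Each point of $\mathcal A$ lies on a full
trajectory $y=(u,u_t):\R\to\mathcal A$. Apply \eqref{qs} to $y(\cdot+\delta)$
and $y$ on $[t-T,t]$, and let $T\to\infty$:
\[
\|y(t+\delta)-y(t)\|_Y\le C\sup_\R\|u(\cdot+\delta)-u\|_0\le C|\delta| .
\]
The difference quotients of $y$ are thus bounded in $Y$, and they converge in
$\widetilde Y$. So $\|u_t(t)\|_2+\|u_{tt}(t)\|_0\le C$ for every $t$, uniformly
on $\mathcal A$. By \eqref{eq}, $u_{xxxx}$ is then bounded in $H$. This means
that the sine coefficients of $u$ satisfy $\sum j^8|\widehat u_j|^2\le C$, so
$u$ is bounded in $H^4(I)^2$.\qed

\section{Appendices}
\subsection{Quasi-stable dynamical systems}\label{app1}
A set is \emph{absorbing} if, for each bounded $\mathcal D$, it contains
$S_t\mathcal D$ for all large $t$. A \emph{global attractor} is a closed
bounded set $\mathcal A$ with $S_t\mathcal A=\mathcal A$ for $t\ge0$ which
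attracts each bounded set uniformly. A \emph{generalized fractal exponential
attractor} is a compact forward invariant subset of $Y$, of finite fractal
dimension in a larger space, which attracts each bounded set in $Y$ uniformly
at an exponential rate. The following is a special case of
\cite[Proposition 7.9.4, Theorems 7.9.6 and 7.9.9]{CL}.

\begin{theorem}[Chueshov--Lasiecka]\label{abstract}
Let $X\subset H$ be Hilbert spaces with compact embedding. Let $(S_t,Y)$ be a
dynamical system on $Y=X\times H$ of the form $S_ty=(u(t),u_t(t))$, with
$u\in C(\R_+;X)\cap C^1(\R_+;H)$, which has a bounded, forward invariant
absorbing set $\mathcal B$. Assume that on each bounded forward invariant set
the maps $S_t$ are Lipschitz, locally uniformly in $t$, and \eqref{qs} holds
for some $C,\gamma>0$. Then there is a compact global attractor, and its
fractal dimension in $Y$ is finite.

If also $Y$ embeds in a space $\widetilde Y$ such that
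$\|S_ty-S_{t'}y\|_{\widetilde Y}\le C|t-t'|$ for all $y\in\mathcal B$ and
$t,t'\ge0$, then there is a generalized fractal exponential attractor whose
dimension in $\widetilde Y$ is finite.
\end{theorem}

\subsection{A resonant example: proof of Proposition \ref{sharp}}\label{app2}
Now $K=\mathrm{Id}$ and $\sigma^2>4\mu\zeta_*$. We construct an equilibrium
about which high frequency waves grow, and we follow these waves by the
classical method of averaging.

\smallskip
\textit{$\bullet$ An equilibrium.} Let $\rho$ solve $\rho''+A(\rho)=0$ with
$\rho(0)=0$ and $\rho'(0)=-1$. Then
$\frac12\rho'^2+\sqrt{1+\rho^2}=\frac32$, and $\rho$ is odd and periodic, with
period $T_0$, say. For a large integer $n$, put
\[
a=nT_0/\pi,\qquad q(x)=\rho(ax),\qquad v(x)=\int_0^x(q-s_x).
\]
Since $\int_Iq=0$ and $q_x(0)=q_x(\pi)=-a$, we have $v=v_{xx}=0$ at $x=0,\pi$.
Also $\mathcal L(v)\le3\pi/2<a\pi^2/4\le\mathcal L_0$, so we can choose $b>0$
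with $\tau(v)=-a^2/6$. Then
\[
v_{xxxx}+6[h(v)]_x=\big[q_{xx}+a^2A(q)\big]_x=0 .
\]
Let $u^*=(w^*,\vartheta^*)=\frac12(v,v/\sqrt3)$, for which $v_+=v$ and $v_-=0$.
As $\tau(0)=0$, the last identity is the second component of \eqref{eq}. Once
$P$ and $S$ are chosen, we define $g$ by the first component. Then $u^*$ is an
equilibrium. By \eqref{MN}, the mean of $M(u^*)$ over $I$ is
\[
\overline M=\diag\big(P-S\|w^*\|_1^2,\,0\big)
 +\lambda\begin{pmatrix}1&\sqrt3\\\sqrt3&3\end{pmatrix},\qquad
\lambda=\frac{a^2}{6T_0}\int_0^{T_0}A'(\rho),
\]
and $\lambda\to\infty$ as $n\to\infty$.

\smallskip
\textit{$\bullet$ An unstable matrix.} Fix a unit vector $\mathbf e\in\R^2$
with $D\mathbf e\cdot\mathbf e<0$. Both of its components are nonzero, so it is
an eigenvector of
$\Sigma=\left(\begin{smallmatrix}\varpi&\sqrt3\\\sqrt3&3\end{smallmatrix}\right)$
for a suitable $\varpi\in\R$. Since $w^*\ne0$, we can choose $P\ge0$ and $S>0$
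so that $\overline M=\lambda\Sigma$. The symmetric matrix $\Sigma$ has simple
eigenvalues and does not depend on $n$. By first order perturbation theory,
\[
\Gamma:=-\tfrac12(D+i\overline M)
\]
has an eigenvalue with real part
$-\frac12D\mathbf e\cdot\mathbf e+O(1/\lambda)$. Fix $n$ so large that this is
positive. As $\R^2$ spans $\mathbb C^2$, there is $\psi^0\in\R^2$ with
$|e^{t\Gamma}\psi^0|\to\infty$ as $t\to\infty$.

\smallskip
\textit{$\bullet$ High frequency waves.} Let $\phi_j=\sqrt{2/\pi}\sin jx$ for
$j\in\mathbb Z$. The states $y_k=(u^*,\psi^0\phi_k)$, $k\ge1$, form a bounded
set. Fix $T>0$ and write $S_ty_k=(u^*+z,z_t)$. Below, constants are independent
of $k$, and $o(1)$ refers to $k\to\infty$, uniformly on $[0,T]$.

By Theorem \ref{wp}, $\|(z,z_t)\|_Y\le C$. The map $h:H^1_0\to L^2$ is
Lipschitz on bounded sets, so $\|F(u^*+z)-F(u^*)\|_{H^{-1}}\le C\|z\|_1$. The
free group is isometric on $(H^1_0)^2\times(H^{-1})^2$, where the data of $z$
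have norm $O(1/k)$. Duhamel's formula and Gronwall's lemma therefore give
$\|z\|_1\le C/k$. Hence $\|z\|_{C^1}=o(1)$ by \eqref{interp}, and \eqref{MN}
yields
\[
z_{tt}+z_{xxxx}=r,\qquad r=-Dz_t-M(u^*)z_{xx}+o(1)\quad\text{in }H.
\]
Define $\psi_j(t)=e^{-ij^2t}\int_I(z_t+ij^2z)\phi_j\in\mathbb C^2$. Then
$\psi_k(0)=\psi^0$ and $\psi_j'=e^{-ij^2t}\int_Ir\phi_j$. In particular,
$\psi_j$ and $\psi_j'$ are bounded uniformly in $j$ and $k$.

Expand $M(u^*)=\sum_{j\in\mathbb Z}M_j\cos jx$ with $M_{-j}=M_j$, so that
$M_0=\overline M$. We have $\sum|M_j|<\infty$, because $M(u^*)$ is $C^1$ on
$\overline I$. Since $M(u^*)\phi_k=\sum_jM_j\phi_{k+j}$,
\[
\psi_k'=e^{-ik^2t}\Big[-D\operatorname{Re}\big(e^{ik^2t}\psi_k\big)
 +\sum_jM_j\operatorname{Im}\big(e^{i(k+j)^2t}\psi_{k+j}\big)\Big]+o(1).
\]
Write the real and imaginary parts in terms of complex conjugates. The terms
with no oscillating factor add up to $\Gamma\psi_k$. Every other term carries a
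factor $e^{i\omega t}$, where $\omega=-k^2-(k+j)^2$, or $\omega=(k+j)^2-k^2$
with $j\ne0$. For fixed $j$ we have $|\omega|\to\infty$, so an integration by
parts shows that the time integral of such a term is $o(1)$. By dominated
convergence in $j$,
\[
\psi_k(t)=\psi^0+\int_0^t\Gamma\psi_k+o(1),
\]
and Gronwall's lemma gives $\psi_k(T)\to e^{T\Gamma}\psi^0$. Finally,
$|\psi_k(T)|\le\|(z(T),z_t(T))\|_Y$, so
\[
\sup_k\|S_Ty_k-(u^*,0)\|_Y\ge|e^{T\Gamma}\psi^0|\longrightarrow\infty
\qquad\text{as }T\to\infty .
\]
Thus no bounded set absorbs $\{y_k\}$. A bounded neighborhood of a global
attractor would do so, and hence there is no global attractor.\qed

\end{document}
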